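\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm,amsfonts,bm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\bm{X}}
\newcommand{\be}{\bm{e}}
\newcommand{\bx}{\bm{x}}
\newcommand{\p}{\partial}
\renewcommand{\div}{{\rm div}\,}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}
\newcommand{\norm}[1]{\left\lVert #1 \right\rVert}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\Le}{\mathcal{L}_\epsilon}
\newcommand{\Lb}{\overline{\mathcal{L}}_\epsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\allowdisplaybreaks

\begin{document}
\title[Decomposition of the slender body NtD map]{A short proof of the decomposition of the slender body Neumann-to-Dirichlet map}
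\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study harmonic functions outside a closed tube of radius $\epsilon$ in $\R^3$ whose boundary values are constant on cross sections, and the two maps relating these values to the flux per cross section. Ohm proved that each map is the sum of its counterpart for a straight cylinder, a remainder which is small in $\epsilon$, and a remainder which is smoother. We give a short proof of a stronger statement. For every admissible radius, the small remainders may be taken to be zero, and the smoother ones gain the full H\"older exponent of the curvature. The main step is to test the Laplace equation against one explicit function.
\end{abstract}

\maketitle

\tableofcontents

\setlength{\parskip}{6pt}

\section{Introduction}
We study harmonic functions outside a closed filament of radius $\epsilon$ in $\R^3$ whose boundary values are constant on every cross section. The \emph{slender body Dirichlet-to-Neumann (DtN) map} sends these boundary values to the total flux per cross section, and the \emph{slender body Neumann-to-Dirichlet (NtD) map} is its inverse. Mori, Ohm, and Spirn \cite{MOS1,MOS2} proposed boundary value problems of this kind for the Stokes equations in order to place slender body theory on a PDE footing. For a straight periodic filament the two maps are Fourier multipliers, computed by Mori and Ohm \cite{MO}. For a curved filament, Ohm \cite[Theorem 1.2]{Ohm} proved that each map agrees with the straight one up to two remainders, one small in $\epsilon$ and one smoother.

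Our main result, Theorem \ref{thm:main}, shows that the smoother remainder alone suffices. Ohm's theorem is an immediate consequence (Corollary \ref{cor:ohm}).

\emph{Motivation:} The decomposition in \cite{Ohm} is the model for a Stokes analogue \cite{OhmStokes}, on which the well-posedness theory for an immersed elastic filament \cite{OhmFBP} is built. It is therefore useful to know how little its proof requires. The proof in \cite{Ohm}, which is the only one we know of, expands the single layer, double layer, and hypersingular kernels about the straight cylinder. It also uses Littlewood--Paley estimates for the straight symbols and a Campanato-type regularity theory for the Neumann problem. We need none of these. Besides the Sobolev, Poincar\'e, and trace inequalities and basic facts about compact operators, we quote three textbook results: the Schauder estimate for the Dirichlet problem, Privalov's theorem on the Hilbert transform, and the expansion of the Bessel functions $K_0,K_1$ at infinity.

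\emph{Strategy and related work:} The proof is guided by a cancellation. At a fixed angle $\theta$, length along the filament surface is $h\,ds$, where $h$ depends on the curvature. Boundary data of high frequency $\xi$ in $s$ should therefore have normal derivative about $\abs{\xi}/h$ times its amplitude. The surface element is $\epsilon h\,d\theta\,ds$, so the flux is about $\epsilon\abs{\xi}$ times the amplitude at every angle, whatever the curvature. We make this rigorous by testing the equation against a derivative of the Cauchy kernel, with the normal variable stretched by a frozen value of $h$.

The plan of comparing with the straight filament, and of treating the DtN map first and then inverting it, is taken from \cite{Ohm}, where it is also remarked that a pseudodifferential approach should be possible. On a smooth boundary it is classical that the usual DtN map is the square root of the boundary Laplacian to leading order (see, e.g., \cite{LU}). For $L^2$ versions of this fact on less regular boundaries, obtained from an integral identity of H\"ormander, see \cite{GKLP}. Freezing coefficients is the standard device of Schauder theory, and we pass from Cauchy integrals to H\"older norms by an argument of Hardy and Littlewood \cite{HL}.

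\subsection{Geometry}\label{subsec:geom}
Let $\T=\R/\Z$ and $0<\beta<1$. We identify functions on $\T$ with periodic functions on $\R$. The centerline of the filament is a unit speed curve $\X\in C^{2,\beta}(\T)$ satisfying $\abs{\X(s)-\X(s')}\ge c_\Gamma\,{\rm dist}_\T(s,s')$ for some $c_\Gamma>0$. We set\footnote{In \cite{Ohm}, $\kappa_{*,\beta}$ is displayed as a H\"older seminorm of the curvature and is used as a bound for $\norm{\X_{ss}}_{C^{0,\beta}}$ (see section 4.2 there). Our definition is the one in the sequel \cite{OhmStokes}, which makes this explicit.}
\[
\kappa_*=\norm{\X_{ss}}_{L^\infty(\T)}\,,\qquad \kappa_{*,\beta}=\norm{\X_{ss}}_{C^{0,\beta}(\T)}\,.
\]

We use the parallel frame of Bishop \cite{Bishop}. Let $\be_{\rm t}=\X_s$, and extend an orthonormal basis $\be_1,\be_2$ of the normal plane at $s=0$ to all $s\in\R$ by solving
\[
\p_s\be_j=-\kappa_j\be_{\rm t}\,,\qquad \kappa_j=\X_{ss}\cdot\be_j\,,\qquad j=1,2\,.
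\]
This frame is orthonormal, and after one period it returns rotated by a fixed angle. Define
\[
\Psi(s,r,\theta)=\X(s)+r\big(\cos\theta\,\be_1(s)+\sin\theta\,\be_2(s)\big)\,,\qquad
h(s,r,\theta)=1-r\big(\kappa_1(s)\cos\theta+\kappa_2(s)\sin\theta\big)\,.
\]
The periodic frame of \cite{Ohm} differs from ours by an $s$-dependent shift of $\theta$. Such a shift changes neither $\theta$-independent functions nor integrals in $\theta$.

There is a radius $r_*=r_*(c_\Gamma,\kappa_*)<\frac1{2\kappa_*}$ such that $\Psi$ is injective on $[0,1)\times(0,r_*)\times[0,2\pi)$. As in \cite{Ohm}, we fix $0<\epsilon<r_*/4$. The filament is $\Sigma_\epsilon=\Psi(\{r<\epsilon\})$, its surface is $\Gamma_\epsilon=\Psi(\{r=\epsilon\})$, and its exterior is $\Omega_\epsilon=\R^3\setminus\overline{\Sigma_\epsilon}$. \emph{Throughout, $c$ denotes a constant depending only on $\epsilon$, the H\"older exponents, and an upper bound for $\kappa_{*,\beta}$.}

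Since $\abs{\p_s\be_j}\le\kappa_*$, we have $\norm{\kappa_j}_{C^{0,\beta}(\R)}\le c$. Hence, for $s,s'\in\R$ and $0\le r,r'\le4\epsilon$,
\begin{equation}\label{eq:h}
\tfrac12\le h\le\tfrac32\,,\qquad \abs{\p_\theta h}\le\tfrac12\,,\qquad
\abs{h(s,r,\theta)-h(s',r',\theta)}\le c\big(\abs{s-s'}^\beta+\abs{r-r'}\big)\,.
\end{equation}
The vectors $\p_s\Psi,\p_r\Psi,\p_\theta\Psi$ are orthogonal, with lengths $h,1,r$. The surface element on $\Gamma_\epsilon$ is therefore $\mc{J}_\epsilon\,d\theta\,ds$ with $\mc{J}_\epsilon=\epsilon h(s,\epsilon,\theta)$, and for $U=u\circ\Psi$ we have
\begin{equation}\label{eq:A}
\abs{\nabla u}^2d\bx=\bm{A}\nabla U\cdot\nabla U\,ds\,dr\,d\theta\,,\qquad
\bm{A}={\rm diag}\Big(\frac rh\,,\ rh\,,\ \frac hr\Big)\,,\qquad \nabla U=(U_s,U_r,U_\theta)\,.
\end{equation}

\subsection{The slender body DtN and NtD maps}
All data are real-valued. In the energy space $D^{1,2}(\Omega_\epsilon)=\{u\in L^6(\Omega_\epsilon):\nabla u\in L^2(\Omega_\epsilon)\}$, we consider the problem
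\begin{equation}\label{eq:BVP}
\Delta u=0\ \text{ in }\Omega_\epsilon\,,\qquad u\big|_{\Gamma_\epsilon}=v(s)\,,\qquad
-\int_0^{2\pi}\p_ru\big|_{\Gamma_\epsilon}\,\mc{J}_\epsilon\,d\theta=f(s)\,.
\end{equation}
The sign of $f$ is the one which makes the maps positive, in agreement with the symbol \eqref{eq:symbol}.

Given $v$, let $u$ be the unique minimizer of $\norm{\nabla u}_{L^2}$ in $D^{1,2}(\Omega_\epsilon)$ with trace $v(s)$. The DtN map is $\Le^{-1}:v\mapsto f$. Given $f$ instead, a weak solution is a function $u\in D^{1,2}(\Omega_\epsilon)$ with $\theta$-independent trace such that
\begin{equation}\label{eq:weak}
\int_{\Omega_\epsilon}\nabla u\cdot\nabla\psi\,d\bx=\int_\T f(s)\,\psi\big|_{\Gamma_\epsilon}(s)\,ds
\quad\text{for all }\psi\in D^{1,2}(\Omega_\epsilon)\text{ with $\theta$-independent trace}\,.
\end{equation}
Testing the difference of two weak solutions against itself shows that there is at most one. The NtD map $\Le:f\mapsto v$ returns its trace.

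\subsubsection{The straight filament}
For a straight periodic filament, the maps $\Lb^{-1}$ and $\Lb$ multiply $e^{2\pi iks}$ by $m_\epsilon^{-1}(k)$ and $m_\epsilon(k)$, respectively, where \cite{MO,Ohm}
\begin{equation}\label{eq:symbol}
m_\epsilon^{-1}(k)=\frac1{m_\epsilon(k)}=4\pi^2\epsilon\abs{k}\,\frac{K_1(2\pi\epsilon\abs{k})}{K_0(2\pi\epsilon\abs{k})}\,,\qquad k\ne0\,.
\end{equation}
Here $K_0,K_1$ are modified Bessel functions of the second kind. We let both operators annihilate constants. Writing $\Pi g=\int_\T g\,ds$, we then have $\Lb\Lb^{-1}=\Lb^{-1}\Lb={\bf I}-\Pi$. We denote by $\abs{D}$ the multiplier with symbol $2\pi\abs{k}$.

\begin{lemma}[Straight filament]\label{lem:straight}
For $0<\mu<1$, the operators
\[
\abs{D}:C^{1,\mu}(\T)\to C^{0,\mu}(\T)\,,\qquad
\Lb:C^{0,\mu}(\T)\to C^{1,\mu}(\T)\,,\qquad
\Lb^{-1}-2\pi\epsilon\abs{D}:C^1(\T)\to C^1(\T)
\]
are bounded, with norms depending only on $\epsilon$ and $\mu$.
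\end{lemma}

\subsubsection{Statement of the main theorem}

\begin{theorem}[Curved minus straight is smoother]\label{thm:main}
Let $0<\alpha<\beta<1$, and let $\Sigma_\epsilon$ be as in section \ref{subsec:geom}, with centerline $\X\in C^{2,\beta}(\T)$. Then $\Le^{-1}:C^{1,\alpha}(\T)\to C^{0,\alpha}(\T)$ is an isomorphism with inverse $\Le$. The differences $\mc{R}_{\rm d}=\Le^{-1}-\Lb^{-1}$ and $\mc{R}_{\rm n}=\Le-\Lb$ satisfy
\begin{equation}\label{eq:main}
\norm{\mc{R}_{\rm d}[v]}_{C^{0,\beta}(\T)}\le c\norm{v}_{C^{1,\alpha}(\T)}\,,\qquad
\norm{\mc{R}_{\rm n}[f]}_{C^{1,\beta}(\T)}\le c\norm{f}_{C^{0,\alpha}(\T)}\,,
\end{equation}
where $c=c(\alpha,\beta,\kappa_{*,\beta},\epsilon)$.
\end{theorem}

\begin{corollary}[{Ohm's decomposition \cite[Theorem 1.2]{Ohm}}]\label{cor:ohm}
Let $0<\alpha<\gamma<\beta<1$ and let $\Sigma_\epsilon$ be as above. There are decompositions
\[
\Le^{-1}=\Lb^{-1}+\mc{R}_{\rm d,\epsilon}+\mc{R}_{\rm d,+}\,,\qquad
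\Le=({\bf I}+\mc{R}_{\rm n,\epsilon})\Lb+\mc{R}_{\rm n,+}
\]
such that, for all $\alpha^+\in(\alpha,\beta]$, $\gamma^+\in(\gamma,\beta]$, $v\in C^{1,\alpha}(\T)$, and $f\in C^{0,\alpha}(\T)$ with $\Pi f=0$,
\begin{align*}
\norm{\mc{R}_{\rm d,\epsilon}[v]}_{C^{0,\alpha}}&\le\epsilon^{2-\alpha^+}C(\kappa_{*,\alpha^+},c_\Gamma)\norm{v}_{C^{1,\alpha}}\,,\\
\norm{\mc{R}_{\rm d,+}[v]}_{C^{0,\gamma}}&\le C(\kappa_{*,\gamma^+},c_\Gamma,\epsilon)\norm{v}_{C^{1,\alpha}}\,,\\
\norm{\mc{R}_{\rm n,\epsilon}\Lb[f]}_{C^{1,\alpha}}&\le\epsilon^{1-\alpha^+}\abs{\log\epsilon}^{1/2}C(\kappa_{*,\alpha^+},c_\Gamma)\norm{\Lb[f]}_{C^{1,\alpha}}\,,\\
\norm{\mc{R}_{\rm n,+}[f]}_{C^{1,\gamma}}&\le C(\kappa_{*,\gamma^+},c_\Gamma,\epsilon)\norm{f}_{C^{0,\alpha}}\,.
\end{align*}
\end{corollary}

\begin{proof}
Take $\mc{R}_{\rm d,\epsilon}=\mc{R}_{\rm n,\epsilon}=0$, $\mc{R}_{\rm d,+}=\mc{R}_{\rm d}$, and $\mc{R}_{\rm n,+}=\mc{R}_{\rm n}$. Apply Theorem \ref{thm:main} with $\gamma$ in place of $\beta$, and use $\kappa_{*,\gamma}\le\kappa_{*,\gamma^+}$.
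\end{proof}

\begin{remark}
Theorem \ref{thm:main} also reaches the endpoint $\gamma=\beta$, allows $\Pi f\ne0$, and removes the additional smallness condition on $\epsilon$ imposed in \cite{Ohm} for the NtD map. As with the smoother remainders in \cite{Ohm}, the dependence of the constants on $\epsilon$ is not tracked. We make no claim about the Stokes problem.
\end{remark}

\subsubsection{Two lemmas on the Dirichlet problem}
Besides Lemma \ref{lem:straight}, the proof uses two lemmas. In both, $0<\mu\le\beta$ and $v\in C^{1,\mu}(\T)$. We write $u$ for the solution with Dirichlet data $v$, set $f=\Le^{-1}[v]$, and consider $U=u\circ\Psi$ on the slab
\[
S=\R\times(\epsilon,2\epsilon)\times(\R/2\pi\Z)\,.
\]
The first lemma collects standard estimates, and the second is the heart of the matter.

\begin{lemma}[Basic bounds]\label{lem:basic}
The function $u$ satisfies \eqref{eq:weak}, and
\begin{align}
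\norm{U}_{C^{1,\mu}(\overline S)}+\norm{f}_{C^{0,\mu}(\T)}&\le c\norm{v}_{C^{1,\mu}(\T)}\,,\label{eq:schauder}\\
\norm{v}_{L^2(\T)}&\le c\norm{f}_{L^2(\T)}\,.\label{eq:L2}
\end{align}
\end{lemma}

\begin{lemma}[Principal part of the DtN map]\label{lem:principal}
We have
\[
\big\|f-2\pi\epsilon\abs{D}v\big\|_{C^{0,\beta}(\T)}\le c\norm{v}_{C^{1,\mu}(\T)}\,.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}
We begin with the DtN map. Write
\[
\mc{R}_{\rm d}=\big(\Le^{-1}-2\pi\epsilon\abs{D}\big)-\big(\Lb^{-1}-2\pi\epsilon\abs{D}\big)\,.
\]
By Lemmas \ref{lem:principal} and \ref{lem:straight}, $\mc{R}_{\rm d}$ maps $C^{1,\mu}$ to $C^{0,\beta}$ with norm at most $c$, for every $0<\mu\le\beta$. The choice $\mu=\alpha$ gives the first bound in \eqref{eq:main}.

We next invert. Let $v\in C^{1,\alpha}$ and $f=\Le^{-1}[v]$. Applying $\Lb$ to $f=\Lb^{-1}[v]+\mc{R}_{\rm d}[v]$ gives
\begin{equation}\label{eq:param}
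v=\Lb[f]+\mc{K}[v]\,,\qquad \mc{K}=\Pi-\Lb\mc{R}_{\rm d}\,.
\end{equation}
By Lemma \ref{lem:straight} and the bound for $\mc{R}_{\rm d}$ with $\mu=\alpha/2$, we have $\norm{\mc{K}[v]}_{C^{1,\beta}}\le c\norm{v}_{C^{1,\alpha/2}}$, and so
\[
\norm{v}_{C^{1,\alpha}}\le c\norm{f}_{C^{0,\alpha}}+c\norm{v}_{C^{1,\alpha/2}}\,.
\]
Since $C^{1,\alpha}(\T)$ embeds compactly in $C^{1,\alpha/2}(\T)$, for every $\eta>0$ we have
$\norm{v}_{C^{1,\alpha/2}}\le\eta\norm{v}_{C^{1,\alpha}}+C(\eta,\alpha)\norm{v}_{L^2}$.
Taking $\eta$ small and using \eqref{eq:L2}, we obtain
\begin{equation}\label{eq:apriori}
\norm{v}_{C^{1,\alpha}}\le c\norm{f}_{C^{0,\alpha}}\,.
\end{equation}
In particular, $\Le^{-1}:C^{1,\alpha}\to C^{0,\alpha}$ is injective. Moreover,
\[
\Le^{-1}=\big(\Lb^{-1}+\Pi\big)+\big(\mc{R}_{\rm d}-\Pi\big)\,.
\]
The first term is an isomorphism by Lemma \ref{lem:straight}, with inverse $\Lb+\Pi$. The second is compact, because it is bounded into $C^{0,\beta}$ and $\beta>\alpha$. By the Fredholm alternative, $\Le^{-1}$ is an isomorphism. Its inverse is the NtD map $\Le$, since $u$ satisfies \eqref{eq:weak} and weak solutions are unique.

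Finally, \eqref{eq:param} says that $\mc{R}_{\rm n}[f]=\mc{K}[v]$. Thus \eqref{eq:apriori} gives
$\norm{\mc{R}_{\rm n}[f]}_{C^{1,\beta}}\le c\norm{v}_{C^{1,\alpha}}\le c\norm{f}_{C^{0,\alpha}}$,
which is the second bound in \eqref{eq:main}.
\hfill\qedsymbol

It remains to prove Lemmas \ref{lem:straight}, \ref{lem:basic}, and \ref{lem:principal}. This is done in sections \ref{sec:straight}, \ref{sec:basic}, and \ref{sec:principal}, respectively.


\section{Bounds for the straight filament}\label{sec:straight}
Let $\mc{H}$ be the periodic Hilbert transform, with symbol $-i\,{\rm sgn}\,k$. Privalov's theorem \cite[Chapter III, \S13]{Zygmund} states that $\mc{H}$ is bounded on $C^{0,\mu}(\T)$ for $0<\mu<1$. We also use that $K_0,K_1>0$ on $(0,\infty)$ and that, by \cite[10.40.2]{DLMF},
\begin{equation}\label{eq:bessel}
\frac{K_1(t)}{K_0(t)}=1+\frac1{2t}+O(t^{-2})\qquad\text{as }t\to\infty\,.
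\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:straight}]
The bound for $\abs{D}=\mc{H}\p_s$ is Privalov's theorem. By \eqref{eq:symbol} and \eqref{eq:bessel}, for $k\ne0$,
\[
m_\epsilon^{-1}(k)=4\pi^2\epsilon\abs{k}+\pi+O(\abs{k}^{-1})\,,\qquad
2\pi ik\,m_\epsilon(k)=\frac{i\,{\rm sgn}\,k}{2\pi\epsilon}+\frac1{4\pi\epsilon^2}\,\frac1{2\pi ik}+O(\abs{k}^{-2})\,,
\]
with constants depending on $\epsilon$. In terms of operators,
\[
\Lb^{-1}-2\pi\epsilon\abs{D}=\pi({\bf I}-\Pi)+\mc{B}_1\,,\qquad
\p_s\Lb=-\frac1{2\pi\epsilon}\mc{H}+\frac1{4\pi\epsilon^2}\,\p_s^{-1}({\bf I}-\Pi)+\mc{B}_2\,,
\]
where $\p_s^{-1}$ is the mean-zero antiderivative and $\mc{B}_j$ has symbol $O(\abs{k}^{-j})$. By Plancherel's theorem, $\mc{B}_1$ maps $H^1$ to $H^2\subset C^1$, and $\mc{B}_2$ maps $L^2$ to $H^2\subset C^1$. Hence $\Lb^{-1}-2\pi\epsilon\abs{D}$ is bounded on $C^1$, and $\p_s\Lb$ is bounded on $C^{0,\mu}$. As $\Lb[f]$ has mean zero, the latter gives the bound for $\Lb$.
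\end{proof}


\section{Bounds for the Dirichlet problem}\label{sec:basic}
Here we prove Lemma \ref{lem:basic}. We use the Schauder estimate in the following form \cite[Theorem 8.32 and Corollary 8.36]{GT}. Let $B_\rho^+\subset\R^3$ be a half ball, and let $\bm{A}\in C^{0,\mu}(\overline{B_\rho^+})$ be uniformly elliptic. Suppose that $U\in H^1\cap L^\infty(B^+_\rho)$ solves $\div(\bm{A}\nabla U)=0$ and agrees with $V\in C^{1,\mu}(\overline{B_\rho^+})$ on the flat part of the boundary. Then $U\in C^{1,\mu}(\overline{B^+_{\rho/2}})$ and
\[
\norm{U}_{C^{1,\mu}(\overline{B^+_{\rho/2}})}\le C\big(\norm{U}_{L^\infty(B^+_\rho)}+\norm{V}_{C^{1,\mu}(\overline{B^+_\rho})}\big)\,,
\]
where $C$ depends only on $\rho$, $\mu$, the ellipticity constant, and $\norm{\bm{A}}_{C^{0,\mu}}$. The same holds on full balls, without $V$.

\subsection{The H\"older bound}
Truncating $u$ at the levels $\pm\norm{v}_{L^\infty}$ preserves its trace and does not increase its energy. By uniqueness of the minimizer, $\abs{u}\le\norm{v}_{L^\infty}$. By \eqref{eq:A}, $U$ is a weak solution of
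\begin{equation}\label{eq:U}
\div(\bm{A}\nabla U)=0\quad\text{for }\epsilon<r<4\epsilon\,,\qquad U=v(s)\quad\text{at }r=\epsilon\,.
\end{equation}
By \eqref{eq:h}, the ellipticity and the $C^{0,\mu}$ norm of $\bm{A}$ in this region are controlled by $c$. We apply the Schauder estimate, with $V=v(s)$, on balls and half balls of radius comparable to $\epsilon$ whose concentric halves cover $\overline S$. This bounds $U$ as in \eqref{eq:schauder}. The bound for
\begin{equation}\label{eq:f}
f(s)=-\int_0^{2\pi}\big(rh\,U_r\big)\big|_{r=\epsilon}\,d\theta
\end{equation}
follows from \eqref{eq:h}.

Since $u$ is a minimizer, \eqref{eq:weak} holds when $\psi$ has zero trace. It therefore suffices to check \eqref{eq:weak} for $\psi$ supported in $\{r<2\epsilon\}$. There $\nabla u$ is continuous up to $\Gamma_\epsilon$, and \eqref{eq:weak} is Green's formula.

\subsection{The \texorpdfstring{$L^2$}{L2} bound}
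Let $E=\norm{\nabla u}_{L^2(\Omega_\epsilon)}$, and let $\lambda$ be the mean of $U$ over the box $Q=(0,1)\times(\epsilon,2\epsilon)\times(0,2\pi)$. The Poincar\'e and trace inequalities on $Q$, together with \eqref{eq:h} and \eqref{eq:A}, give
\begin{equation}\label{eq:poincare}
\norm{u-\lambda}_{L^2(\Psi(Q))}+\norm{v-\lambda}_{L^2(\T)}\le cE\,.
\end{equation}
To bound $\lambda$, define $\widetilde u$ on $\R^3$ to be $\lambda$ in $\Sigma_\epsilon$, to be $\lambda+(\frac r\epsilon-1)(u-\lambda)$ where $\epsilon\le r\le2\epsilon$, and to be $u$ elsewhere. Then $\widetilde u\in L^6(\R^3)$, and $\norm{\nabla\widetilde u}_{L^2(\R^3)}\le cE$ by \eqref{eq:poincare}. Since $\Sigma_\epsilon$ has volume $\pi\epsilon^2$, the Sobolev inequality on $\R^3$ gives
\[
(\pi\epsilon^2)^{1/6}\abs{\lambda}\le\norm{\widetilde u}_{L^6(\R^3)}\le cE\,.
\]
Thus $\norm{v}_{L^2}\le cE$. Taking $\psi=u$ in \eqref{eq:weak}, we find
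$\norm{v}_{L^2}^2\le cE^2=c\int_\T fv\,ds\le c\norm{f}_{L^2}\norm{v}_{L^2}$, which proves \eqref{eq:L2}.
\hfill\qedsymbol


\section{Principal part of the slender body DtN map}\label{sec:principal}
Here we prove Lemma \ref{lem:principal}. We first estimate a Cauchy integral of the boundary data, and then convert this estimate into a H\"older bound.

\subsection{A Cauchy integral of the boundary data}

\begin{proposition}\label{prop:cauchy}
For all $s_0\in\R$ and $0<\delta\le1$,
\[
\abs{\int_\R\frac{f(s)-2\pi i\epsilon\,v'(s)}{(s-s_0+i\delta)^2}\,ds}\le c\,\delta^{\beta-1}\norm{\nabla U}_{L^\infty(S)}\,.
\]
\end{proposition}

\begin{proof}
Freeze $h$ on the cross section $s_0$ by setting $h_0(\theta)=h(s_0,\epsilon,\theta)$, and define on $\overline S$
\[
z=s-s_0+i\Big(\delta+\frac{r-\epsilon}{h_0(\theta)}\Big)\,,\qquad
\phi=\Big(2-\frac r\epsilon\Big)\frac1{z^2}\,.
\]
The function $\phi$ is smooth, and $\abs{\phi}+\abs{\nabla\phi}=O(s^{-2})$ as $\abs{s}\to\infty$. It vanishes at $r=2\epsilon$. At $r=\epsilon$ it equals $\phi_0(s)=(s-s_0+i\delta)^{-2}$, which does not depend on $\theta$. Integrals over $S$ below are taken with respect to $ds\,dr\,d\theta$.

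We use two identities. By \eqref{eq:schauder} and \eqref{eq:U}, the field $\bm{A}\nabla U$ is bounded and continuous on $\overline S$ and is weakly divergence free in $S$. The divergence theorem and \eqref{eq:f} therefore give
\begin{equation}\label{eq:id1}
\int_\R f\phi_0\,ds=\int_S\Big(\frac rh\,U_s\phi_s+rh\,U_r\phi_r+\frac hr\,U_\theta\phi_\theta\Big)\,.
\end{equation}
Next, integrating $U_r\phi_s-U_s\phi_r=\p_r(U\phi_s)-\p_s(U\phi_r)$ over $S$ gives $-2\pi\int_\R v\phi_0'\,ds$. Hence
\begin{equation}\label{eq:id2}
2\pi\int_\R v'\phi_0\,ds=\int_S\big(U_r\phi_s-U_s\phi_r\big)\,.
\end{equation}
Subtracting $i\epsilon$ times \eqref{eq:id2} from \eqref{eq:id1}, we obtain
\begin{equation}\label{eq:id3}
\int_\R(f-2\pi i\epsilon v')\,\phi_0\,ds=\int_S\big(U_sF_1+U_rF_2+U_\theta F_3\big)\,,
\end{equation}
where, using $\phi_r=\frac i{h_0}\phi_s-\frac1{\epsilon z^2}$ and $\phi_\theta=-i(r-\epsilon)\frac{h_0'}{h_0^2}\phi_s$,
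\begin{alignat*}{2}
F_1&=\frac rh\,\phi_s+i\epsilon\phi_r&&=\Big(\frac rh-\frac\epsilon{h_0}\Big)\phi_s-\frac i{z^2}\,,\\
F_2&=rh\,\phi_r-i\epsilon\phi_s&&=i\Big(\frac{rh}{h_0}-\epsilon\Big)\phi_s-\frac{rh}{\epsilon z^2}\,,\\
F_3&=\frac hr\,\phi_\theta&&=-i(r-\epsilon)\frac{h\,h_0'}{r\,h_0^2}\,\phi_s\,.
\end{alignat*}

In the last column, all three coefficients of $\phi_s$ vanish at $(s,r)=(s_0,\epsilon)$, for every $\theta$. By \eqref{eq:h}, they are bounded by $c\big(\abs{s-s_0}^\beta+(r-\epsilon)\big)$. This is at most $c\abs{z}^\beta$, because $\abs{s-s_0}\le\abs{z}$ and $r-\epsilon\le\min(\epsilon,\frac32\abs{z})$. Since $\abs{\phi_s}\le2\abs{z}^{-3}$, we conclude that
\[
\abs{F_1}+\abs{F_2}+\abs{F_3}\le c\big(\abs{z}^{\beta-3}+\abs{z}^{-2}\big)\,.
\]
For fixed $\theta$, replace $r$ by the variable $y={\rm Im}\,z\in[\delta,1+2\epsilon]$, so that $dr=h_0\,dy$. For $p>1$, the integral $\int_\R\abs{z}^{-p}\,ds$ is a constant multiple of $y^{1-p}$. Therefore
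\[
\int_S\big(\abs{z}^{\beta-3}+\abs{z}^{-2}\big)\le c\int_\delta^{1+2\epsilon}\big(y^{\beta-2}+y^{-1}\big)\,dy
\le c\int_\delta^\infty y^{\beta-2}\,dy\le c\,\delta^{\beta-1}\,.
\]
Inserting these bounds in \eqref{eq:id3} proves the proposition.
\end{proof}

\subsection{Proof of Lemma \ref{lem:principal}}
Let $g=f-2\pi\epsilon\abs{D}v$ and $M=\norm{v}_{C^{1,\mu}}$. The function $g$ is real-valued. By \eqref{eq:schauder} and Lemma \ref{lem:straight}, it is continuous and $\norm{g}_{L^\infty}\le cM$. It remains to bound its H\"older seminorm.

The continuous function $\abs{D}v-iv'$ has Fourier coefficients $2\pi(\abs{k}+k)\widehat v(k)$, which vanish for $k\le0$. For $k>0$, closing the contour in the upper half plane gives $\int_\R e^{2\pi iks}(s-s_0+i\delta)^{-2}\,ds=0$. Approximating uniformly by Fej\'er means, we see that $\abs{D}v-iv'$ integrates to zero against $(s-s_0+i\delta)^{-2}$. We may thus replace $iv'$ by $\abs{D}v$ in Proposition \ref{prop:cauchy}. Together with \eqref{eq:schauder}, this gives
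\begin{equation}\label{eq:gcauchy}
\abs{\int_\R\frac{g(s)}{(s-s_0+i\delta)^2}\,ds}\le cM\delta^{\beta-1}\,,\qquad s_0\in\R\,,\ 0<\delta\le1\,.
\end{equation}

We conclude as in \cite{HL}. The Poisson integral
\[
G(s_0,\delta)=-\frac1\pi\int_\R g(s)\,{\rm Im}\,\frac1{s-s_0+i\delta}\,ds
\]
tends to $g(s_0)$ as $\delta\to0$. Since $g$ is real, $\pi\p_\delta G$ and $-\pi\p_{s_0}G$ are the real and imaginary parts of the integral in \eqref{eq:gcauchy}. Hence $\abs{\nabla G}\le cM\delta^{\beta-1}$. Given $s,s'\in\R$ with $0<d=\abs{s-s'}\le1$, we integrate $\nabla G$ along the segments joining $(s,0)$, $(s,d)$, $(s',d)$, and $(s',0)$ in turn, and find
\[
\abs{g(s)-g(s')}\le cM\Big(2\int_0^d\delta^{\beta-1}\,d\delta+d\cdot d^{\beta-1}\Big)\le cM\abs{s-s'}^\beta\,.
\]
This proves Lemma \ref{lem:principal} and completes the proof of Theorem \ref{thm:main}.
\hfill\qedsymbol


\end{document}
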